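\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divisor}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Faltings delta-invariant and degeneration of abelian varieties}
\author{Claude}
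\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Wilms has extended the Faltings delta-invariant from curves to indecomposable principally polarized complex abelian varieties. We find its asymptotics, with an error term of optimal order, in every one-parameter degeneration of such varieties. We also describe it up to a bounded error over polydiscs and on the whole moduli space. The leading coefficient is rational. It is bounded below by an invariant of the Voronoi cell of the monodromy lattice, with equality for a general degeneration. For a degeneration to a product it is given by shortest paths in a weighted graph.
\end{abstract}

\maketitle

\section{Introduction}

The delta-invariant $\delta_F(C)$ of a compact connected Riemann surface $C$ goes back to G.~Faltings \cite{fa}. In the arithmetic Noether formula it is the archimedean counterpart of the number of nodes of a fiber, and Faltings asked how it grows when $C$ degenerates. J.~Jorgenson \cite{jo} and R.~Wentworth \cite{we} settled the case of one node. R.~de Jong \cite[Theorem~1.1]{dj} then proved that for every family of curves $X_t$ over the punctured disc $\Delta^*$ with semistable reduction and period matrix $\tau(t)$, the function
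\begin{equation} \label{dejong}
\delta_F(X_t)+(\delta(G)+\varepsilon(G))\log|t|+6\log\det\Im\tau(t)
\end{equation}
has a limit as $t\to0$. Here $G$ is the polarized dual graph of the special fiber, $\delta(G)$ is its total length, and $\varepsilon(G)$ is S.~Zhang's invariant \cite{zh}. Families of curves over polydiscs were later treated by Faltings \cite{fadeg} and, for the Green's function, by O.~Amini and N.~Nicolussi \cite{an}.

The delta-invariant is in fact defined far beyond the moduli space of curves. Fix $g\geq2$. For $\tau=X+iY$ in the Siegel upper half space $\HH_g$, let $\theta$ be the Riemann theta function, let $\Theta$ be its divisor on $A_\tau=\cc^g/(\zz^g+\tau\zz^g)$, and let $\nu$ be the invariant $(1,1)$-form in the class of $\Theta$. Let $\eta$ be the bordered Hessian of $\theta$. By \cite[Corollary~3.2]{djeta} it vanishes identically on $\Theta$ if and only if the principally polarized variety $A_\tau$ is decomposable. For indecomposable $A_\tau$, Wilms defines
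\begin{equation} \label{wilms}
\delta(A_\tau)=2(g-7)\int_{A_\tau}\log\|\theta\|\,\frac{\nu^g}{g!}-2\int_\Theta\log\|\eta\|\,\frac{\nu^{g-1}}{g!}-4g\log2\pi \, ,
\end{equation}
with norms that we recall in Section~\ref{sec:theta}. He proves that $\delta(\operatorname{Jac}C)=\delta_F(C)$ for every $C$ of genus $g$, see \cite[Theorem~1.3]{wi}.

Wilms raised the question of the boundary behavior of (\ref{wilms}), and as a first step treated certain families whose limit is a product \cite[Proposition~6.3]{wi}. The asymptotics of the first integral in (\ref{wilms}) are the subject of \cite{wi2}. The second integral is harder, since $\eta$ can vanish to high order on the limit of $\Theta$. The aim of this paper is to determine the asymptotics of $\delta$ in all cases.

We call a holomorphic family of principally polarized abelian varieties over $(\Delta^*)^m\times\Delta^{m'}$ \emph{semistable} if its monodromy is unipotent. By the Nilpotent Orbit Theorem \cite{sc}, after choosing a suitable symplectic basis and rescaling the coordinates, its period matrix is
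\begin{equation} \label{period}
\tau(t)=\sum_{j=1}^m\frac{\log t_j}{2\pi i}\,B_j+\psi(t) \, .
\end{equation}
Here the $B_j$ are integral positive semi-definite matrices, and $\psi$ is a holomorphic map from a neighborhood of the closed unit polydisc to $\HH_g$. We always assume this normalization. Over $\Delta^*$ we write $B=B_1$ and $\ell=-\log|t|$. We then also arrange that $B=\operatorname{diag}(B',0)$, with $B'$ positive definite of size $r$.

\begin{thm} \label{main}
Let $A_t$ be a semistable family of indecomposable principally polarized abelian varieties over $\Delta^*$. There exist $c\in\qq_{\geq0}$ and $c_0\in\rr$ such that
\[ \delta(A_t)=c\,\ell-6\log\det\Im\tau(t)+c_0+O(1/\ell) \]
as $t\to0$. We have $c=0$ if and only if the family extends to a family of indecomposable principally polarized abelian varieties over $\Delta$.
\end{thm}

For jacobians, comparison with (\ref{dejong}) gives $c=\delta(G)+\varepsilon(G)$. The order of the error cannot be improved, as the genus two expansions of B.~Pioline \cite{pi} contain a non-zero term in $1/\ell$. Semistability is no real restriction. It holds after a finite base change, and $\log\det\Im\tau(t)-r\log\ell$ is constant up to $O(1/\ell)$. Hence along \emph{every} holomorphic family of indecomposable varieties over $\Delta^*$ the invariant $\delta$ equals $c\ell-6r\log\ell$ plus a constant, up to $O(1/\ell)$.

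Away from jacobians there is no dual graph, and we have to say what replaces $\delta(G)+\varepsilon(G)$. Give $\rr^r$ the euclidean metric $B'$. Put $\Sigma=\rr^r/\zz^r$, and let $\Vor$ be the Voronoi cell of $\zz^r$ at the origin. For $x\in\Sigma$ and $0\leq j\leq r$, let $\rho_j(x)$ be the least $s$ such that the lattice points at squared distance at most $s$ from $x$ span an affine space of dimension at least $j$. The mean $I(B)$ of $\rho_0$ over $\Sigma$ is the tropical moment of \cite{djs}. Let $\mu_\partial$ be the image of the uniform probability measure on $\Vor$ under radial projection onto $\partial\Vor$. We define a probability measure on $\Sigma$ and a number by
\begin{align*}
\mu_B&=\frac{g-r}{g}\,\mathrm{Haar}+\frac rg\,\mu_\partial \, ,\\
c_\lat(B)&=\Bigl(10+\frac2g\Bigr)I(B)+\int_\Sigma\sum_{j=1}^r(\rho_j-\rho_0)\,d\mu_B \, .
\end{align*}

\begin{thm} \label{coefficient}
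Let $A_t$ and $c$ be as in Theorem~\ref{main}.\\
(a) We have $c\geq c_\lat(B)$. For each $B$ there is a proper analytic subset $Z_B\subset\HH_g$ such that $c=c_\lat(B)$ whenever $\psi(0)\notin Z_B$.\\
(b) Assume that $B=0$. Choose the symplectic basis so that $\tau(0)$ is block diagonal, with indecomposable blocks of sizes $g_1,\ldots,g_q$. In the complete graph on $\{1,\ldots,q\}$, give the edge $ij$ the length $o_{ij}\in\zz_{>0}\cup\{\infty\}$ equal to the order of vanishing at $t=0$ of the block $\tau_{ij}(t)$. Let $d_{ij}$ be the length of a shortest path from $i$ to $j$. Then
\[ c=\frac4g\sum_{i<j}g_i\,g_j\,d_{ij} \, . \]
\end{thm}

For example, let $B'=(1)$. On $[-\frac12,\frac12]$ we have $\rho_0=x^2$ and $\rho_1=(1-|x|)^2$, so that
\[ c_\lat(B)=\frac1{12}\Bigl(10+\frac2g\Bigr)+\frac{g-1}{2g}=\frac{4g-1}{3g} \, . \]
For $q=2$ and $o_{12}=1$, part (b) gives $c=4g_1g_2/g$. These are the two coefficients found by Jorgenson and Wentworth for curves. Applied to jacobians, part (a) bounds $\delta(G)+\varepsilon(G)$ from below in terms of the cycle lattice of $G$ and the genus alone.

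Our last result gives $c$ for all families, and describes $\delta$ uniformly in several parameters. In Section~\ref{sec:resultant} we construct finitely many holomorphic functions $f_k$ on $\HH_g$, depending only on $g$, whose common zeros are the decomposable period matrices. In (\ref{defPhi}) we define a function $\Phi(B,\lambda)$ of a positive semi-definite matrix $B$ and a tuple $\lambda=(\lambda_k)$ in $\rr\cup\{\infty\}$. It is homogeneous of degree one, and is the integral over a cube of an explicit piecewise quadratic function. Put $\lambda(\tau)=(-\log|f_k(\tau)|)_k$.

\begin{thm} \label{uniform}
(a) In Theorem~\ref{main} we have $c=\Phi(B,(o_k)_k)$, where $o_k\in\qq_{\geq0}\cup\{\infty\}$ is the order of vanishing of $f_k(\tau(t))$ at $t=0$.\\
(b) For a semistable family over $(\Delta^*)^m\times\Delta^{m'}$, put $\ell_j=-\log|t_j|$. Then
\[ \delta(A_t)=\Phi\Bigl(\sum_j\ell_jB_j,\lambda(\tau(t))\Bigr)-6\log\det\Im\tau(t)+O(1) \, , \]
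uniformly over all $t$ such that $A_t$ is indecomposable.\\
(c) For all indecomposable $\tau$ in Siegel's fundamental domain we have
\[ \delta(A_\tau)=\Phi(2\pi Y,\lambda(\tau))-6\log\det Y+O(1) \, , \]
with an implied constant that depends only on $g$.
\end{thm}

After blowing up the base in (b), each $f_k(\tau(t))$ is locally zero or a monomial times a unit. Then $\delta+6\log\det\Im\tau$ differs by a bounded amount from a function of the $\ell_j$ alone that is homogeneous of degree one. Bounded errors of this kind were obtained for the biextension metric in \cite{bhdj}. For comparison, the general theory of adelic line bundles \cite{yz} is designed to give errors of size $o(\ell)$.

Two limitations should be noted. When $B\neq0$ and $\psi(0)\in Z_B$, we have no formula for $c$ simpler than Theorem~\ref{uniform}(a). Also, we take the identity $c=\delta(G)+\varepsilon(G)$ for jacobians from \cite{dj} and do not reprove it.

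We briefly explain the method. The key step is to remove the integral over $\Theta$ from (\ref{wilms}). We form the resultant of $\theta$, $\eta$ and $g-1$ variable translates of $\theta$. It is a theta function on $A_\tau^{g-1}$, and $\delta$ is a linear combination of its Mahler measure and that of $\theta$. This adapts the description of heights by Chow forms due to P.~Philippon \cite{ph} and Bost--Gillet--Soul\'e \cite{bgs}. Formulas of a similar shape are known in genus two \cite{bo} and genus three \cite{dj3}. We then compare the Mahler measure of an arbitrary theta function with its tropical analogue, using convexity of Ronkin functions (cf.\ \cite{pr}). The same comparison shows that $\ell^{-1}\log\|\eta\|$ is uniformly integrable on $\Theta$. This allows us to compute $c$ at general points of the limiting theta divisor.

Section~\ref{sec:theta} sets up notation, and Section~\ref{sec:resultant} constructs the resultant. Section~\ref{sec:mahler} contains the estimates for Mahler measures, from which the asymptotic formulas are deduced in Section~\ref{sec:proofmain}. Section~\ref{sec:measure} studies the measure $\nu^{g-1}$ on a degenerating theta divisor. The two parts of Theorem~\ref{coefficient} are proved in Sections~\ref{sec:lattice} and~\ref{sec:product}.

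\section{Theta functions} \label{sec:theta}

We write $e(x)=\exp(2\pi ix)$, $Q[x]=x^tQx$ and $dd^c=\frac i\pi\partial\bar\partial$. On $\cc^g$ we use the real coordinates $u,b$ given by $z=u+\tau b$. Compact groups carry their Haar probability measures.

For a section $s$ of $\oo(\Theta)^{\otimes d}$, viewed as a function on $\cc^g$, put $|s|_*=\exp(-\pi dY[b])|s|$. On the universal family over $\HH_g$, the first Chern form of $(\oo(\Theta),|\cdot|_*)$ is
\begin{equation} \label{betti}
\omega=dd^c(\pi Y[b])=\sum_j du_j\wedge db_j \, ,
\end{equation}
and its restriction to a fiber is $\nu$. The theta function is
\[ \theta=\sum_{n\in\zz^g}T_n \, ,\qquad T_n=e(\tfrac12\tau[n]+n^tz) \, ,\qquad |T_n|_*=\exp(-\pi Y[n+b]) \, . \]
For a holomorphic function $\phi$ of $h$ variables put
\[ \eta(\phi)=\det\begin{pmatrix}\phi&\nabla\phi^t\\ \nabla\phi&\Hess\phi\end{pmatrix}=\phi^{h+1}\det\Hess\log\phi \, . \]
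On the zero set of $\phi$ we have $\eta(\phi'\phi)=\phi'^{\,h+1}\eta(\phi)$ for every holomorphic $\phi'$. As $\Hess\log\theta$ is periodic, $\eta=\eta(\theta)$ is a section of $\oo(\Theta)^{\otimes(g+1)}$ on all of $A_\tau$. The Cauchy--Binet formula gives
\begin{equation} \label{binet}
\eta=(2\pi i)^{2g}\sum_S D(S)^2\prod_{n\in S}T_n \, .
\end{equation}
Here $S$ runs through the affinely independent subsets of $\zz^g$ with $g+1$ elements, and $D(S)$ is the determinant of the vectors $(1,n)$, $n\in S$. Taking $b\in[0,1]^g$, we see that $|\theta|_*$ and $|\eta|_*$ are bounded on each region $Y\geq\epsilon\cdot1_g$ with $\epsilon>0$.

The norms in (\ref{wilms}) are $\|\theta\|=(\det Y)^{1/4}|\theta|_*$ and $\|\eta\|=(\det Y)^{(g+5)/4}|\eta|_*$. Let $\mu_\tau$ be the probability measure $\nu^{g-1}/g!$ on $\Theta$, and put
\[ H=\int_{A_\tau}\log|\theta|_* \, ,\qquad \Lambda=\int_\Theta\log|\eta|_*\,d\mu_\tau \, . \]
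Then (\ref{wilms}) reads
\begin{equation} \label{deltastar}
\delta(A_\tau)+6\log\det Y=2(g-7)H-2\Lambda-4g\log2\pi \, .
\end{equation}

We also need theta functions on a power $A_\tau^p$. Let $\bN$ be an integral positive definite matrix of size $p$. Let $\bZ$ be the lattice of integral $g\times p$ matrices and put $\bL=\bZ\bN^{-1}$. For a $g\times p$ matrix $x$ put $Q\{x\}=\tr(\bN x^tQx)$. A \emph{theta function of index} $\bN$ is an entire function $F$ of a complex $g\times p$ matrix $a$ such that
\[ F(a+n+\tau n')=e\bigl(-\tfrac12\tau\{n'\}-\tr(\bN n'^ta)\bigr)F(a) \qquad (n,n'\in\bZ) \, . \]
Its Fourier expansion has the form
\begin{equation} \label{expansion}
F(a)=\sum_{k\in\bL}f_k\,e\bigl(\tfrac12\tau\{k\}+\tr(\bN k^ta)\bigr) \, ,
\end{equation}
where $f_k$ depends only on the class of $k$ in the finite group $\bL/\bZ$. For $a=u+\tau b$ we put
\begin{equation} \label{normF}
|F|_*(a)=\exp(-\pi Y\{b\})|F(a)|=\Bigl|\sum_{k\in\bL}f_k\,e\bigl(\tfrac12\tau\{k+b\}+\tr(\bN k^tu)\bigr)\Bigr| \, .
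\end{equation}
The \emph{Mahler measure} $\M(F)$ is the mean of $\log|F|_*$ over $A_\tau^p$. For $B$ positive semi-definite and $\lambda\colon\bL/\bZ\to\rr\cup\{\infty\}$ not identically $\infty$, the tropical analogues of $-\log|F|_*$ and $-\M(F)$ are
\[ v(B,\lambda;b)=\inf_{k\in\bL}\bigl(\lambda_k+\tfrac12B\{k+b\}\bigr) \, ,\qquad \V_\bN(B,\lambda)=\int_{[0,1]^{gp}}v(B,\lambda;b)\,db \, . \]
The function $\theta$ is the case $\bN=(1)$, $f_k=1$. We have $\M(\theta)=H$ and $\V_{(1)}(B,0)=\frac12I(B)$, and we use the latter to define $I(B)$ for real $B$ as well.

\section{The resultant} \label{sec:resultant}

In this section $p=g-1$ and
\begin{equation} \label{index}
\bN=2(g+1)(g-1)!\,\bigl((g+1)1_p-J\bigr) \, ,
\end{equation}
where $J$ is the $p\times p$ matrix with all entries $1$. This matrix is positive definite. For a matrix $a$ with columns $a_1,\ldots,a_{g-1}$ put $\Theta_0=\Theta$ and $\Theta_i=\Theta+a_i$. Let $Z(a)=\Theta_0\cdots\Theta_{g-1}$. For general $a$ this is a zero-cycle of degree $g!$.

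The mean of $\log|\theta|_*(z-a_i)$ over $a_i\in A_\tau$ is the constant $H$. By the Poincar\'e--Lelong formula, the mean over $a_i$ of the current $[W\cdot\Theta_i]$ is therefore $\nu\wedge[W]$, for every effective cycle $W$. By iteration we get the equality of measures
\begin{equation} \label{crofton}
\int_{A_\tau^{g-1}}[Z(a)]\,da=g!\,\mu_\tau \, .
\end{equation}

\begin{prop} \label{resultant}
There is a holomorphic function $F(\tau,a)$ with the following properties.\\
(a) For each $\tau$, it is a theta function of index $\bN$ in $a$. It is zero if and only if $A_\tau$ is decomposable.\\
(b) We have $F(\tau+B,a)=F(\tau,a)$ for all $B\in\Sym_g(\zz)$.\\
(c) On each region $Y\geq\epsilon\cdot1_g$ the function $|F|_*$ is bounded. There is a constant $C$, depending only on $g$ and $\epsilon$, such that for indecomposable $\tau$ in this region and general $a$,
\[ \tfrac12\log|F|_*(a)\leq C+\sum_{z\in Z(a)}\log|\eta|_*(z) \, . \]
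(d) For indecomposable $\tau$ we have $\M(F)=2\,g!\,\bigl(\Lambda+g(g+1)H\bigr)$.
\end{prop}

\begin{proof}
We use the following properties of the Deligne pairing, see \cite{de} \cite{el} \cite[Section~1]{zh96}. Let $L_0,\ldots,L_g$ be relatively ample $C^\infty$ hermitian line bundles on a smooth projective family of relative dimension $g$. Their pairing is a $C^\infty$ hermitian line bundle on the base, whose first Chern form is the fiber integral of $c_1(L_0)\cdots c_1(L_g)$. Where sections $s_i$ of the $L_i$ have no common zero, they define a generating section $\langle s\rangle$ of the pairing, and fiberwise
\[ \log\|\langle s\rangle\|=\sum_{i=0}^g\int_{\divisor s_0\cdots\divisor s_{i-1}}\log\|s_i\|\,c_1(L_{i+1})\cdots c_1(L_g) \, . \]
The intersections here are proper by ampleness. The construction commutes with base change, so it applies to analytic pullbacks of algebraic families.

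Our base is the simply connected manifold of all $(\tau,a)$. We take $s_0=\theta(z)$, $s_i=\theta(z-a_i)$ for $1\leq i\leq g-1$, and $s_g=\eta(z)$, with the metrics $|\cdot|_*$. The set $\mathcal U$ over which they have no common zero is the complement of an analytic subset. If $\tau$ is indecomposable, then $\{\theta=\eta=0\}$ has dimension $g-2$, so $(\tau,a)\in\mathcal U$ for general $a$. On $\mathcal U$ we have
\begin{equation} \label{star}
\log\|\langle s\rangle\|=(g+1)\sum_{i=0}^{g-1}\int_{\Theta_0\cdots\Theta_{i-1}}\log|s_i|_*\,\nu^{g-i}+\sum_{z\in Z(a)}\log|\eta|_*(z) \, ,
\end{equation}
where the empty intersection is $A_\tau$. Each integral is taken against a positive measure of mass $g!$. Hence every term is bounded above on $Y\geq\epsilon\cdot1_g$. By Riemann's extension theorem, $\langle s\rangle$ extends holomorphically over the whole base.

We next compute the curvature. Put $\beta(z,z')=\omega(z+z')-\omega(z)-\omega(z')$. From (\ref{betti}) we find the fiber integrals
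\[ \int_z\omega(z)^g=g! \, ,\qquad \int_z\omega(z)^{g-1}\beta(z,z')\beta(z,z'')=-(g-1)!\,\beta(z',z'') \, . \]
Expanding $\omega(z-a_i)=\omega(z)-\beta(z,a_i)+\omega(a_i)$, we get for $g+1$ variables $a_0,\ldots,a_g$
\[ \int_z\prod_{i=0}^g\omega(z-a_i)=(g-1)!\sum_{0\leq i<j\leq g}\omega(a_i-a_j) \, . \]
Put $a_0=a_g=0$ and multiply by $g+1$. We see that the first Chern form of our pairing is $dd^c(\frac\pi2Y\{b\})$, where $a=u+\tau b$ and $\bN$ is given by (\ref{index}). As the base is simply connected, the pairing has a holomorphic frame of norm $\exp(-\frac\pi2Y\{b\})$. Let $R(\tau,a)$ be the coefficient of $\langle s\rangle$ in this frame, and put $F=R^2$. Then $|F|_*=\|\langle s\rangle\|^2$, and (c) follows from (\ref{star}).

The right hand side of (\ref{star}) is unchanged under the following substitutions:
\begin{enumerate}
\item translation of $a$ by $\bZ+\tau\bZ$;
\item $(\tau,a)\mapsto(\gamma\tau\gamma^t,\gamma a)$ for $\gamma\in GL_g(\zz)$;
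\item $\tau\mapsto\tau+B$ for $B\in\Sym_g(\zz)$, which translates all the $s_i$ by one real vector.
\end{enumerate}
Two holomorphic functions with the same modulus differ by a constant factor. So each substitution multiplies $R$ by a constant of modulus one, apart from the usual automorphy factor of index $\frac12\bN$ in (1). The constants in (1) and (3) define characters of $\bZ^2$ and of $\Sym_g(\zz)$, and by (2) these characters are invariant under $GL_g(\zz)$. Taking $\gamma=-1$ shows that the first has order at most two. So does the second. Indeed, with $E_{ij}$ the matrix units and $i\neq j$, the matrix $E_{ij}+E_{ji}$ is equivalent to its negative, and $E_{ii}$ is equivalent to $E_{ii}+E_{jj}+E_{ij}+E_{ji}$. Hence $F=R^2$ is a theta function of index $\bN$ and satisfies (b).

For indecomposable $\tau$ we have $F(\tau,\cdot)\neq0$, because $\langle s\rangle$ generates over $\mathcal U$. If indecomposable $\tau$ tend to a decomposable $\tau_0$, then $\sup_\Theta|\eta|_*\to0$, and (c) gives $F(\tau_0,\cdot)=0$. This proves (a).

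Finally we average (\ref{star}) over $a$. The integral with $i=0$ equals $g!\,H$. So does the mean of each of the other $g-1$ integrals, as one sees by averaging over $a_i$ first. By (\ref{crofton}) the last sum has mean $g!\,\Lambda$. This gives (d).
\end{proof}

The functions $f_k(\tau)$ of the introduction are the coefficients of $F$ in (\ref{expansion}), for $k\in\bL/\bZ$. We define
\begin{equation} \label{defPhi}
\Phi(B,\lambda)=\frac1{g!}\V_\bN(B,\lambda)-(g^2+2g-7)\,I(B) \, .
\end{equation}
From (\ref{deltastar}) and Proposition~\ref{resultant}(d) we obtain the key identity
\begin{equation} \label{key}
\delta(A_\tau)+6\log\det Y=2(g^2+2g-7)\,\M(\theta)-\frac1{g!}\M(F)-4g\log2\pi \, .
\end{equation}

By Proposition~\ref{resultant}(b), translating $\tau$ by $B\in\Sym_g(\zz)$ multiplies $f_k$ by the root of unity $e(-\frac12B\{k\})$. Taking $b=-k$ in (\ref{normF}) gives $|f_k|\leq\sup_a|F|_*$, so $f_k$ is bounded on each region $Y\geq\epsilon\cdot1_g$. Therefore
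\begin{equation} \label{fourier}
f_k(\tau)=\sum_Q\alpha_k(Q)\,e(\tr Q\tau) \, ,
\end{equation}
where $Q$ runs through positive semi-definite rational matrices with bounded denominators. For a semistable family over $\Delta^*$, it follows that $f_k(\tau(t))$ is either zero, in which case we put $o_k=\infty$, or of the form
\begin{equation} \label{orders}
f_k(\tau(t))=t^{o_k}\tilde f_k(t) \, ,\qquad o_k\in\qq_{\geq0} \, ,\quad \tilde f_k \text{ holomorphic on }\Delta \, ,\quad \tilde f_k(0)\neq0 \, .
\end{equation}

\section{Mahler measures of degenerating theta functions} \label{sec:mahler}

For $C\geq1$ and $\epsilon>0$ let $\mathcal F(C,\epsilon)$ be the set of functions $G(\zeta)=\sum_{k\in\zz^d}c_k\,e(k^t\zeta)$ on $\cc^d$ such that $|c_k|\leq C\exp(-\epsilon|k|^2)$ for all $k$, and $\max_k|c_k|\geq1/C$. Put $\m(G)=\int_{[0,1]^d}\log|G(u)|\,du$. Let $\|G\|_\infty$ be the supremum of $|G|$ on $\Pi=[0,1]^d+i[-1,1]^d$.

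\begin{lem} \label{holder}
The function $\m$ is bounded on $\mathcal F(C,\epsilon)$. There is $\kappa>0$ such that $|\m(G)-\m(G')|=O(\|G-G'\|_\infty^\kappa)$ uniformly for $G,G'\in\mathcal F(C,\epsilon)$.
\end{lem}

\begin{proof}
By \cite[Theorem~4.4.5]{ho}, the integral of $\exp(-\phi)$ over the ball of radius $\frac12$ in $\cc^d$ is uniformly bounded for plurisubharmonic $\phi<1$ on the unit ball with $\phi(0)=0$. The functions $G$ are uniformly bounded on compact sets, and each satisfies $|G(u_0)|\geq1/C$ at some $u_0\in[0,1]^d$. We apply the theorem to a small multiple of $\log|G/G(u_0)|$ on a large ball around $u_0$. This gives $\alpha\in(0,1]$ such that $\int_\Pi|G|^{-\alpha}$ is uniformly bounded.

The Ronkin function $N_G(y)=\int_{[0,1]^d}\log|G(u+iy)|\,du$ is convex. On $[-1,1]^d$ it is uniformly bounded above and uniformly bounded in $L^1$. So it is uniformly bounded and uniformly Lipschitz on $[-\frac12,\frac12]^d$. As $\m(G)=N_G(0)$, the first claim follows. The inequality $\log(1+x)\leq x^\alpha/\alpha$ gives, on $\Pi$,
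\[ \bigl|\log|G|-\log|G'|\bigr|\leq\alpha^{-1}\|G-G'\|_\infty^\alpha\bigl(|G|^{-\alpha}+|G'|^{-\alpha}\bigr) \, . \]
Hence $N_G-N_{G'}$ has $L^1$ norm $O(\|G-G'\|_\infty^\alpha)$. Since it is uniformly Lipschitz near $0$, the second claim holds with $\kappa=\alpha/(d+1)$.
\end{proof}

\begin{lem} \label{minimizers}
Let $Q_1,\ldots,Q_m$ be rational positive semi-definite forms on $\rr^d$. There is a constant $C$ such that every form $Q=\sum\ell_jQ_j$ with $\ell_j\geq0$ attains its minimum on every coset of $\zz^d$ at some point of norm at most $C$.
\end{lem}

\begin{proof}
There are finitely many ways to omit and reorder the $Q_j$, so we may assume that $\ell_1\geq\cdots\geq\ell_m>0$. Let $K_j$ be the kernel of $Q_1+\cdots+Q_j$, and $K_0=\rr^d$. These subspaces are rational. In particular $Q$ attains its minimum on the coset at some point $x$.

We show by induction on $j$ that $x$ is bounded modulo $K_j$. If this holds for $j-1$, then $x=w+y$ with $w$ bounded and $y\in K_{j-1}\cap\zz^d$. We have $Q[x]\leq Q[w]$, and $Q_i[x]=Q_i[w]$ for $i<j$. Hence
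\[ \ell_jQ_j[x]\leq\sum_{i\geq j}\ell_iQ_i[w]=O(\ell_j) \, . \]
So $Q_1[x],\ldots,Q_j[x]$ are bounded, which is the induction step. Finally we translate $x$ by an element of $K_m\cap\zz^d$.
\end{proof}

In the next two propositions the index $\bN$ is arbitrary but fixed.

\begin{prop} \label{bounded}
Fix rational positive semi-definite matrices $B_1,\ldots,B_m$ and a compact set $K\subset\HH_g$. Let
\[ \tau=X_0+\tfrac i{2\pi}B+\psi \, ,\qquad X_0\in\Sym_g(\rr) \, ,\quad B\in\textstyle\sum_j\rr_{\geq0}B_j \, ,\quad\psi\in K \, . \]
Let $F\neq0$ be a theta function of index $\bN$ for $\tau$. Put $\lambda_k=-\log|f_k|$ and $v(b)=v(B,\lambda;b)$. Then, uniformly in $\tau$, $F$ and $b$,
\[ \sup_u\log|F|_*(u+\tau b)\leq-v(b)+O(1) \, ,\qquad\int\log|F|_*(u+\tau b)\,du=-v(b)+O(1) \, . \]
In particular $\log|F|_*+v$ is bounded in $L^1(A_\tau^p)$, and $\M(F)=-\V_\bN(B,\lambda)+O(1)$.
\end{prop}

\begin{proof}
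We may take $b\in[0,1]^{gp}$. Multiply the series in (\ref{normF}) by $\exp v(b)$, and view it as a function $G$ of $u$. Its $k$-th coefficient has modulus
\[ \exp\bigl(v(b)-\lambda_k-\tfrac12B\{k+b\}\bigr)\cdot\exp\bigl(-\pi(\Im\psi)\{k+b\}\bigr) \, . \]
The first factor is at most one. By Lemma~\ref{minimizers} it equals one for some $k$ of bounded norm. So $G$ lies in a fixed set $\mathcal F(C,\epsilon)$, and Lemma~\ref{holder} applies.
\end{proof}

\begin{prop} \label{arc}
Let $\tau(t)$ be the period matrix of a semistable family over $\Delta^*$. Let $F_t\neq0$ be theta functions of index $\bN$ for $\tau(t)$, whose coefficients are zero or of the form (\ref{orders}). Then there is a constant $\gamma_0$ such that
\[ \M(F_t)=-\V_\bN(B,(o_k)_k)\,\ell+\gamma_0+O(1/\ell) \, . \]
Moreover $\V_\bN(B,(o_k)_k)$ is rational.
\end{prop}

\begin{proof}
Let $b\in[0,1]^{gp}$. Put $E_k(b)=o_k+\frac12B\{k+b\}$ and $v(b)=\min_kE_k(b)$. Omitting the $k$ with $o_k=\infty$, we define
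\[ G_{t,b}(\zeta)=\sum_kt^{E_k(b)-v(b)}\tilde f_k(t)\,e\bigl(\tfrac12\psi(t)\{k+b\}+\tr(\bN k^t\zeta)\bigr) \, . \]
By (\ref{normF}) we have $\M(F_t)=-\ell\int v(b)\,db+\int\m(G_{t,b})\,db$. Let $G_{0,b}$ be obtained by keeping only the terms with $E_k(b)=v(b)$ and putting $t=0$. As in the previous proof, for small $t$ all $G_{t,b}$ and $G_{0,b}$ lie in one set $\mathcal F(C,\epsilon)$. Let $\gamma(b)$ be the least positive value of $E_k(b)-v(b)$, or $\infty$ if there is none. Then $\|G_{t,b}-G_{0,b}\|_\infty=O(|t|+|t|^{\gamma(b)})$. By Lemma~\ref{holder},
\begin{equation} \label{pointwise}
\m(G_{t,b})=\m(G_{0,b})+O\bigl(e^{-\kappa\ell}+e^{-\kappa\ell\gamma(b)}\bigr) \, .
\end{equation}

Only finitely many distinct functions $E_k$ come within $1$ of $v$ on the cube, and their differences are affine with rational coefficients. A non-zero affine function has absolute value at most $s$ on a subset of the cube of measure $O(s)$. Hence the set where $\gamma(b)\leq s$ has measure $O(s)$, and the error in (\ref{pointwise}) has integral $O(1/\ell)$. This gives the formula, with $\gamma_0=\int\m(G_{0,b})\,db$. Finally, the cube is divided into finitely many rational polytopes on each of which $v$ is a rational polynomial, so $\int v$ is rational.
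\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uniform}} \label{sec:proofmain}

We apply Proposition~\ref{arc} to $\theta$ and to the resultant $F$, and insert the results in (\ref{key}). This gives the asymptotic formula of Theorem~\ref{main}, with the rational coefficient $c=\Phi(B,(o_k)_k)$. In particular it gives Theorem~\ref{uniform}(a). The statements on the sign and the vanishing of $c$ follow from Theorem~\ref{coefficient}, whose proof below does not use them. Indeed, if $B\neq0$ then $c\geq c_\lat(B)>0$. If $B=0$ then $c\geq0$, with equality precisely when $q=1$.

Theorem~\ref{uniform}(b) follows in the same way from Proposition~\ref{bounded}, with $B=\sum\ell_jB_j$ and $K$ the image under $\psi$ of the closed polydisc.

For Theorem~\ref{uniform}(c) we recall three facts from reduction theory \cite[Chapter~I]{kl}. The closed cone of Minkowski reduced matrices is generated by finitely many integral positive semi-definite matrices $B_j$. Its elements satisfy $Y\geq\epsilon_gY_{11}\cdot1_g$ for some $\epsilon_g>0$. For $\tau$ in the fundamental domain, $Y$ is reduced and $Y_{11}\geq\sqrt3/2$.

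Write $Y=\sum y_jB_j$ with $y_j\geq0$, and put $Y^0=\sum\min(y_j,1)B_j$. This matrix is reduced and bounded. Also $Y^0_{11}\geq\sqrt3/2$: either some $j$ has $y_j\geq1$ and $(B_j)_{11}\geq1$, or else $Y^0_{11}=Y_{11}$. So $\psi=iY^0$ stays in a compact subset of $\HH_g$, and Proposition~\ref{bounded} applies with $B=2\pi(Y-Y^0)$. By Lemma~\ref{minimizers}, replacing this $B$ by $2\pi Y$ changes $v(B,\lambda;b)$ by a bounded amount, both for $\theta$ and for $F$. We conclude by (\ref{key}). \qed

\section{The measure on a degenerating theta divisor} \label{sec:measure}

Consider a semistable family over $\Delta^*$, with theta divisors $\Theta_t$, and write $\mu_t=\mu_{\tau(t)}$. Taking the first $r$ coordinates of $b$ defines a map $A_t\to\Sigma$. Through this map we view functions on $\Sigma$ as functions on $A_t$. Let $\mathcal L_B=\sum_{j,k\leq r}(B'^{-1})_{jk}\partial_j\partial_k$ be the Laplacian of $\Sigma$. Green's formula on $\Vor$, where $\rho_0(x)=B'[x]$, gives
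\begin{equation} \label{weakform}
\int_\Sigma\phi\,d\mu_B=\int_\Sigma\Bigl(\phi-\frac1{2g}\,\rho_0\,\mathcal L_B\phi\Bigr)
\end{equation}
for all smooth $\phi$ on $\Sigma$. Here the boundary terms that contain a derivative of $\phi$ cancel in pairs.

\begin{lem} \label{weak}
As $t\to0$, the image of $\mu_t$ in $\Sigma$ converges weakly to $\mu_B$.
\end{lem}

\begin{proof}
For smooth $\phi$ on $\Sigma$, the Poincar\'e--Lelong formula gives
\[ \int\phi\,d\mu_t=\int_\Sigma\phi+\int_{A_t}\log|\theta|_*\,dd^c\phi\wedge\frac{\nu^{g-1}}{g!} \, . \]
We have
\[ dd^c\phi\wedge\nu^{g-1}=\frac1{2\pi g}\sum_{j,k\leq r}(Y^{-1})_{jk}\,\partial_j\partial_k\phi\cdot\nu^g \, , \]
and the upper left $r\times r$ block of $Y^{-1}$ is $2\pi\ell^{-1}B'^{-1}+O(\ell^{-2})$. By Proposition~\ref{bounded}, the mean of $\log|\theta|_*$ over $u$ is $-\frac12\ell\rho_0+O(1)$. So $\int\phi\,d\mu_t$ tends to the right hand side of (\ref{weakform}).
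\end{proof}

\begin{lem} \label{integrable}
Assume that the $A_t$ are indecomposable. There is a constant $C$ such that for all small $t$ and all Borel sets $E\subset\Theta_t$,
\[ \int_E\bigl|\log|\eta|_*\bigr|\,d\mu_t\leq C\,(\ell\,\mu_t(E)+1) \, . \]
\end{lem}

\begin{proof}
Choose $C_1$, independent of $t$, such that $\chi=C_1-\log|\eta|_*\geq0$. It suffices to bound $\int_E\chi\,d\mu_t$. Let $E^+$ be the set of $a\in A_t^{g-1}$ such that $Z(a)$ meets $E$. By (\ref{crofton}) its measure is at most $g!\,\mu_t(E)$. By (\ref{crofton}) again and Proposition~\ref{resultant}(c), there is a constant $C_2$ such that
\[ g!\int_E\chi\,d\mu_t\leq\int_{E^+}\sum_{z\in Z(a)}\chi(z)\,da\leq\int_{E^+}\bigl(C_2-\tfrac12\log|F|_*\bigr)\,da \, . \]
By Proposition~\ref{bounded} and (\ref{orders}), the function $-\log|F|_*$ is the sum of a function that is uniformly $O(\ell)$ and a function that is bounded in $L^1$. The lemma follows.
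\end{proof}

Since $H=-\frac12I(B)\ell+O(1)$, formula (\ref{deltastar}) gives
\begin{equation} \label{climit}
c=(7-g)I(B)-2\lim_{t\to0}\Lambda/\ell \, .
\end{equation}
By Lemma~\ref{integrable}, a set of small $\mu_t$-measure contributes little to this limit.

\section{Proof of Theorem \ref{coefficient}(a)} \label{sec:lattice}

For $b\in\rr^g$ put
\[ P_B(b)=\min_S\sum_{n\in S}B[n+b] \, , \]
with $S$ as in (\ref{binet}). The sets $S$ are the bases of a matroid, so the minimum is computed by the greedy algorithm. This gives
\[ P_B=(g+1)\rho_0+\sum_{j=1}^r(\rho_j-\rho_0) \, , \]
a continuous function on $\Sigma$. Integration along rays shows that $r\int\rho_0\,d\mu_\partial=(r+2)I(B)$, and hence $\int\rho_0\,d\mu_B=(1+2/g)I(B)$. Therefore
\begin{equation} \label{clat}
c_\lat(B)=(7-g)I(B)+\int_\Sigma P_B\,d\mu_B \, .
\end{equation}

\subsection*{The inequality}
We have $|T_n|_*=|t|^{B[n+b]/2}\exp(-\pi(\Im\psi)[n+b])$. So (\ref{binet}) gives, uniformly on $A_t$,
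\[ \log|\eta|_*\leq-\tfrac12\,\ell\,P_B+O(1) \, . \]
Integrate against $\mu_t$. By Lemma~\ref{weak}, (\ref{climit}) and (\ref{clat}) we get $c\geq c_\lat(B)$.

\subsection*{A family with equality}
Assume for the moment that $B$ is positive definite. Take $\psi$ constant, and such that the entries of $\Im\psi$ on and above the diagonal are linearly independent over $\qq$. We claim that $A_t$ is indecomposable for small $t$, and that $c=c_\lat(B)$.

Consider the countably many hyperplanes $\{b:B[n+b]=B[n'+b]\}$, where $n\neq n'$ in $\zz^g$. The measure $\mu_B=\mu_\partial$ is carried by the walls of the Voronoi tiling, and $\mu_B$-almost every point $b_0$ lies on exactly one of these hyperplanes. Fix such a point. After a lattice translation, $B[n+b_0]$ is minimal precisely for $n=0$ and $n=w$, where $w$ is a primitive vector.

Two distinct lattice points give the same value of $B[n+b_0]$ only if they are exchanged by the reflection that exchanges $0$ and $w$. Such a \emph{mirror pair} has the form $\{n,n+jw\}$ with $j\in\zz\setminus\{0\}$ and
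\begin{equation} \label{mirror}
w^tB\,(2n+(j-1)w)=0 \, .
\end{equation}
By the greedy algorithm there are sets $S_2,\ldots,S_g$, each a single point or a mirror pair and each disjoint from the line $\rr w$, with the following property. The $S$ that attain $P_B(b_0)$ are exactly those consisting of $0$, $w$ and one point from each $S_i$. We call these $S$ \emph{principal}. They all have the same value $D^2$ of $D(S)^2$.

There are $\kappa>0$ and an open neighborhood $W$ of $b_0$ such that the following holds for $b\in W$. For $n\neq0,w$, the value $B[n+b]$ exceeds both $B[b]$ and $B[w+b]$ by at least $\kappa$. For non-principal $S$, the sum $\sum_{n\in S}B[n+b]$ exceeds each principal sum by at least $\kappa$.

Let $z\in\Theta_t$ with $b\in W$. The equation $\theta(z)=0$ gives $T_w/T_0=-1+O(|t|^{\kappa/2})$. For a mirror pair $S_i=\{n,n+jw\}$ we have
\[ \frac{T_{n+jw}}{T_n}=\Bigl(\frac{T_w}{T_0}\Bigr)^j\,e\Bigl(\frac j2\,w^t\tau\,(2n+(j-1)w)\Bigr) \, , \]
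and by (\ref{mirror}) we may replace $\tau$ by $\psi$ here. The vector $2n+(j-1)w$ is non-zero, as $n\notin\rr w$. By our choice of $\psi$, the modulus of the ratio thus tends uniformly to a positive limit different from $1$. So $|T_n+T_{n+jw}|$, $|T_n|$ and $|T_{n+jw}|$ all have the same order of magnitude. The principal terms of (\ref{binet}) add up to
\[ (2\pi i)^{2g}D^2\,T_0T_w\prod_{i=2}^g\sum_{n\in S_i}T_n \, , \]
and the other terms together are smaller by a factor $O(|t|^{\kappa/2})$. We conclude that
\begin{equation} \label{exact}
\log|\eta|_*=-\tfrac12\,\ell\,P_B+O(1)
\end{equation}
on the part of $\Theta_t$ above $W$.

Given $\epsilon>0$, some finite union of such sets $W$ has $\mu_B$-measure greater than $1-\epsilon$. By Lemma~\ref{weak}, its preimage in $\Theta_t$ has $\mu_t$-measure greater than $1-\epsilon$ for small $t$. In particular $\eta$ is not identically zero on $\Theta_t$, so $A_t$ is indecomposable. Now (\ref{exact}) and Lemmas~\ref{weak} and~\ref{integrable} give $-2\Lambda/\ell\to\int P_B\,d\mu_B$. This proves the claim.

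\subsection*{The general value}
With notation as in (\ref{fourier}), put
\[ o_k(B)=\min\{\tr QB:\alpha_k(Q)\neq0\} \]
for rational positive semi-definite $B$, with the value $\infty$ if $f_k=0$. Put $c_{\min}(B)=\Phi(B,(o_k(B))_k)$. For a family with monodromy matrix $B$ we have $o_k\geq o_k(B)$. If $f_k\neq0$, then equality holds unless $\psi(0)$ is a zero of the non-zero holomorphic function
\[ \psi\longmapsto\sum_{\tr QB=o_k(B)}\alpha_k(Q)\,e(\tr Q\psi) \]
on $\HH_g$. Let $Z_B$ be the union of these finitely many zero sets. As $\Phi$ is non-decreasing in $\lambda$, Theorem~\ref{uniform}(a) gives $c\geq c_{\min}(B)$, with equality if $\psi(0)\notin Z_B$. Since we know that $c\geq c_\lat(B)$, it remains to prove that
\begin{equation} \label{cmin}
c_{\min}(B)\leq c_\lat(B) \, .
\end{equation}

For integral positive definite $B$ this follows from the family constructed above. By homogeneity it holds for rational positive definite $B$. In general put $B_\epsilon=B+\epsilon1_g$, with $\epsilon>0$ rational. We have $o_k(B)\leq o_k(B_\epsilon)$, and $\V_\bN$ is non-decreasing in both arguments. Hence
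\[ c_{\min}(B)\leq c_\lat(B_\epsilon)+(g^2+2g-7)\bigl(I(B_\epsilon)-I(B)\bigr) \, . \]
Let $\epsilon\to0$. On $\rr^g/\zz^g$, the functions $\rho_0$ and $P$ attached to $B_\epsilon$ decrease to those attached to $B$, and the convergence is uniform by Dini's theorem. In particular $I(B_\epsilon)\to I(B)$. The upper left block of $B_\epsilon^{-1}$ tends to $B'^{-1}$. So (\ref{weakform}) shows that the image of $\mu_{B_\epsilon}$ in $\Sigma$ tends weakly to $\mu_B$. By (\ref{clat}) we get $c_\lat(B_\epsilon)\to c_\lat(B)$, and (\ref{cmin}) follows. \qed

\section{Proof of Theorem \ref{coefficient}(b)} \label{sec:product}

We begin with a lemma about a single factor.

\begin{lem} \label{hessian}
Let $\theta$ be the theta function of an indecomposable principally polarized abelian variety of dimension $h\geq1$, and let $w\in\cc^h$ be non-zero. Then $\partial_w\theta$ is not identically zero on $\Theta$, and $\det\Hess(\partial_w\log\theta)$ is not identically zero.
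\end{lem}

\begin{proof}
The divisor $\Theta$ is reduced and irreducible. Being ample, it is not invariant under a one-parameter group of translations. This gives the first claim. Choose a point of $\Theta$ where $\partial_w\theta\neq0$ and $\eta\neq0$. Near this point $\phi=\theta/\partial_w\theta$ is a local equation of $\Theta$, and $\partial_w\log\theta=1/\phi$. We have
\[ \det\Hess(1/\phi)=(-\phi^{-2})^h\bigl(\det\Hess\phi-2\phi^{-1}\,\nabla\phi^t\operatorname{adj}(\Hess\phi)\nabla\phi\bigr) \, . \]
On $\Theta$ we have $\nabla\phi^t\operatorname{adj}(\Hess\phi)\nabla\phi=-\eta(\phi)=-(\partial_w\theta)^{-h-1}\eta$, which is non-zero at our point. So the determinant has a pole.
\end{proof}

Now let $B=0$. The $d_{ij}$ are finite, because $A_t$ is indecomposable for $t\neq0$. Write $z=(z_1,\ldots,z_q)$ with $z_i\in\cc^{g_i}$, and let $\theta_i(z_i)$ be the theta function of the block $\tau_{ii}(0)$. The theta divisor of $A_0$ is the sum of the divisors $D_i=\{\theta_i=0\}$. By the Poincar\'e--Lelong formula $\mu_t$ tends weakly to $\mu_{\tau(0)}$, and this measure gives mass $g_i/g$ to $D_i$.

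We will show that every point of $D_i$ outside a proper analytic subset has a neighborhood on which
\begin{equation} \label{productorder}
\log|\eta|_*=-\ell\sum_{j\neq i}g_jd_{ij}+O(1)\quad\text{along }\Theta_t \, .
\end{equation}
Granting this, Lemma~\ref{integrable} gives
\[ -\Lambda/\ell\longrightarrow\sum_i\frac{g_i}g\sum_{j\neq i}g_jd_{ij}=\frac2g\sum_{i<j}g_ig_jd_{ij} \, , \]
and the theorem follows from (\ref{climit}). To prove (\ref{productorder}) we may take $i=1$. Write $d_j=d_{1j}$ and $d_1=0$.

\subsection*{Expansion in connected graphs}
We use an argument familiar from cluster expansions. Let $\theta^\circ(z_2,\ldots,z_q)$ be the theta function of the matrix obtained from $\tau$ by deleting the first block row and column. We work near a point of $D_1$ where $\theta_j\neq0$ for all $j\neq1$. There $\Psi=\theta/\theta^\circ$ is holomorphic, and on $\Theta_t$ we have $\eta=(\theta^\circ)^{g+1}\eta(\Psi)$.

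Expand $\Psi$ as a power series in the entries of the off-diagonal blocks of $\tau$, with the diagonal blocks as parameters. To a monomial attach the graph on $\{1,\ldots,q\}$ whose edges are the $ij$ such that an entry of $\tau_{ij}$ occurs in it. To compute the coefficient of this monomial we may set all other off-diagonal blocks equal to zero. Then $\theta$ and $\theta^\circ$ factor according to the connected components of the graph, and the factors for the components not containing $1$ cancel. Hence the coefficient vanishes unless all edges lie in the component of $1$, and it depends only on the $z_j$ with $j$ in that component.

Now substitute $\tau=\tau(t)$. It follows that any derivative of $\Psi$ that involves $z_j$ is $O(|t|^{d_j})$. Next consider a derivative that involves both $z_j$ and $z_k$, with $j\neq k$. It is $O(|t|^s)$, where $s$ is the least total length of a connected graph containing $1$, $j$ and $k$. We have $s>\frac12(d_j+d_k)$. Indeed $s\geq\max(d_j,d_k)$, and if $s=d_j$ then the graph is a shortest path from $1$ to $j$ that passes through $k$, so that $d_k<d_j$.

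In the matrix defining $\eta(\Psi)$, divide the rows and columns that belong to $z_j$ by $t^{d_j/2}$, for each $j\neq1$. By the above, the resulting matrix converges locally uniformly in $z$ to a block diagonal matrix. Thus
\begin{equation} \label{blocks}
t^{-\sum_jg_jd_j}\,\eta(\Psi)\longrightarrow\eta(\theta_1)\prod_{j\neq1}\det\mathcal H_j \, ,\qquad\mathcal H_j=\lim_{t\to0}t^{-d_j}\Hess_{z_j}\Psi \, .
\end{equation}
The factor $\eta(\theta_1)$ is non-zero at a general point of $D_1$. It remains to prove the same for each $\det\mathcal H_j$.

\subsection*{The leading terms}
The only monomials that contribute to $\mathcal H_j$ belong to shortest paths $1=i_0,i_1,\ldots,i_s=j$, and have degree one in each block along the path. We find their coefficients from the heat equation. With the other blocks in the first row equal to zero, we have to first order in $\tau_{1i_1}$
\[ \Psi=\theta_1+\frac1{2\pi i}\,\nabla\theta_1^t\,\tau_{1i_1}\nabla_{z_{i_1}}\log\theta^\circ \, , \]
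where the diagonal blocks are evaluated at $t=0$. Apply the same expansion to $\theta^\circ$ with respect to $\tau_{i_1i_2}$, and continue along the path. The path contributes to $\Psi$ the term
\[ (2\pi i)^{-s}\,\nabla\theta_1^t\,\tau_{1i_1}(\Hess\log\theta_{i_1})\,\tau_{i_1i_2}\cdots(\Hess\log\theta_{i_{s-1}})\,\tau_{i_{s-1}j}\,\nabla\log\theta_j \, . \]

Write $k\to j$ if $k\neq j$ and $d_k+o_{kj}=d_j$. In that case let $\sigma_{jk}\neq0$ be the leading coefficient of $\tau_{jk}(t)/2\pi i$. Summing over the shortest paths, we obtain
\[ \mathcal H_j=\Hess_{z_j}(\partial_{w_j}\log\theta_j) \, , \]
where the vectors $w_j$ are defined recursively by
\[ w_j=\sum_{k\to j}\sigma_{jk}\,x_k \, ,\qquad x_1=\nabla\theta_1 \, ,\qquad x_k=\nabla_{z_k}(\partial_{w_k}\log\theta_k)\quad(k\neq1) \, . \]
Note that $w_j$ depends only on the $z_k$ with $d_k<d_j$. By Lemma~\ref{hessian} it suffices to show that $w_j\neq0$ at a general point of $D_1$.

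We use induction on $d_j$. Choose $k\to j$ with $d_k$ maximal. If $k=1$, then $w_j=\sigma_{j1}\nabla\theta_1$, which is non-zero at a general point by the first part of Lemma~\ref{hessian}. If $k\neq1$, then $\sigma_{jk}x_k$ is the only term of $w_j$ that depends on $z_k$. The derivative of $w_j$ with respect to $z_k$ is therefore $\sigma_{jk}\mathcal H_k$. By induction and Lemma~\ref{hessian}, the matrix $\mathcal H_k$ is invertible at a general point. So $w_j$ is not locally constant on $D_1$, and in particular is non-zero at a general point.

Hence the limit in (\ref{blocks}) is non-zero outside a proper analytic subset of $D_1$. This proves (\ref{productorder}), and completes the proofs of Theorems~\ref{coefficient} and~\ref{main}. \qed

\end{document}
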